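# Near-Optimal Deterministic Sparse Recovery in Strict Turnstile Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

A *$k$-set structure* summarizes a stream of insertions and deletions over $n$ items whose final multiplicities lie in $\{0,\dots,M\}$. If at most $k$ items survive, it lists them with their multiplicities. Otherwise, it reports that there are more than $k$. With randomization, $O(k\log(nM))$ bits suffice, and this is optimal for $k\le n^{0.99}$.

Known deterministic structures are of two kinds. Algebraic ones keep $O(k)$ counters, but the counters are about $k\log n$ bits long. Those based on expanders have short counters, but need about $k\log(n/k)$ of them. For $M=\mathrm{poly}(n)$ and $\log n\le k\le n^{0.99}$, the best known bound is $O(k\log^2 n)$ bits.

We give a deterministic $k$-set structure with $k\cdot 2^{O(\sqrt{\log\log n})}\cdot\log(nM)$ bits. In the above range this is $k\log^{1+o(1)}n$, so the exponent of the logarithm is optimal. We also obtain $k$-neighborly polytopes with $n$ vertices and polynomially bounded integer coordinates in dimension $k\log^{o(1)}n$.

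Both results follow from the existence of a matrix with few rows and small integer entries, in whose kernel every nonzero vector has more than $k$ negative coordinates.

## 1 Introduction

### 1.1 Turnstile Streaming Algorithms

In the *turnstile* model, a vector $f\in\mathbb Z^n$ is presented as a sequence of increments and decrements of its coordinates. An algorithm reads the sequence once, using far less memory than it takes to store $f$. In the *strict* turnstile model, the coordinates of $f$ are non-negative when a query is made. This is the case whenever $f$ counts copies of objects, such as packets in a network or parallel edges in a dynamic multigraph. We denote by $M$ an upper bound on the coordinates at query time.

### 1.2 Sparse Recovery in the Streaming Model

A vector is *$k$-sparse* if it has at most $k$ nonzero coordinates. Ganguly and Majumder [11] introduced the *$k$-set structure*, which must return $f$ if $f$ is $k$-sparse, and *nil* otherwise. There are $\binom nk M^k$ vectors with exactly $k$ nonzero coordinates, so every deterministic structure uses at least $k\log(nM/k)$ bits.

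The difficulty lies in the answer *nil*. If $f$ is promised to be $k$-sparse, then power sums over a finite field recover it from $O(k\log(nM))$ bits [11]. A random fingerprint verifies the promise within the same space. Without randomness, verification takes $\Omega(n)$ bits if negative coordinates are allowed [7, 11]. A small deterministic structure must therefore exploit non-negativity.

Two special cases are well understood. For $M=1$, one counter holds the size of the support, and Eppstein and Goodrich [7] obtained $O(k\log n)$ bits. For $k=1$, Ganguly [9] gave a test with a constant number of counters. Elkin and Trehan [6] gave another test for $k=1$. They encode the items by lattice points in convex position, and maintain the weighted sum of the encodings. Our structure uses this technique, with convex position strengthened to $k$-neighborliness.

For general $k$ and $M$, the algebraic approach goes back to [11]. Keeping the power sums of orders up to $2k$ over the integers costs $O(k^2\log n+k\log M)$ bits. Ganguly [10] subsequently used lossless expanders to test sparsity with $O(k\log(n/k)\log(nM))$ bits.

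The same two options appear in convex geometry. A polytope is *$k$-neighborly* if every set of at most $k$ vertices is the vertex set of a face. Donoho and Tanner [5] related this property to the recovery of non-negative vectors, and Khajehnejad et al. [14] expressed it through the number of negative entries of kernel vectors. Cyclic polytopes [8] are $k$-neighborly in dimension $2k$, but their standard coordinates reach $n^{2k}$. Random $\pm1$ polytopes are $k$-neighborly in dimension $O(k\log(n/k))$ [16].

Thus, for $M=\mathrm{poly}(n)$ and $k\le n^{0.99}$, the known deterministic structures exceed the lower bound by a factor of $\min\{k,\log n\}$. To the best of our knowledge, it has remained open since [10, 11] whether this factor is necessary.

### 1.3 Our Results

We show that it is not. Throughout the paper, let
$$\lambda=\lambda(k,n)=2^{C\sqrt{\log(2\min\{k,\log n\})}},$$
where $C$ is a sufficiently large absolute constant. We obtain a deterministic $k$-set structure with $O(\lambda k\log(nM))$ bits and polynomial query time. For $M=\mathrm{poly}(n)$, the comparison is as follows.

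| Range | Previous bound | This paper | Lower bound |
|---|---|---|---|
| $k\le\log n$ | $O(k^2\log n)$ | $O(k^{1+o(1)}\log n)$ | $\Omega(k\log n)$ |
| $\log n\le k\le n^{0.99}$ | $O(k\log^2 n)$ | $O(k\log^{1+o(1)}n)$ | $\Omega(k\log n)$ |

We also construct $k$-neighborly lattice polytopes with $n$ vertices in dimension at most $\lambda k$, with coordinates bounded by $n^{O(1)}$. The exponent in this bound does not depend on $k$.

Our result has two limitations. First, we do not know whether $\lambda$ can be replaced by a constant. Second, our matrix is obtained by the probabilistic method, as are expanders with optimal parameters. It is a single matrix that is correct on all inputs, but it is not explicit.

### 1.4 Technical Overview

Both applications are derived from the following theorem.

**Theorem 1.1.** *For all $n\ge4$ and $1\le k\le n$, there is an integer matrix $A$ with $n$ columns, at most $\lambda k$ rows, and entries of absolute value $n^{O(1)}$, such that $\|Az\|_1\ge\|z\|_1$ for every $z\in\mathbb R^n$ with at most $k$ negative coordinates.*

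We construct a real matrix that distorts the norm of each such vector by at most a polynomial factor, and then round it. Let $S$ contain the negative coordinates of $z$.

For small $k$, we map the coordinates to random points of an $m$-dimensional torus. The squared modulus of a polynomial that vanishes on $S$ is a non-negative test function, and it controls the mass of $z$ wherever the polynomial is not tiny. Such test functions are classical [8, 15]. Using $m$ variables costs a factor of $2^{O(m)}$ in the number of rows, and lowers the degree to about $k^{1/m}$. We take $m\approx\sqrt{\log k}$. The few coordinates at which the polynomial is tiny are handled by a second matrix, in the spirit of two-stage group testing [12] and of [14].

For large $k$ this loss is too big, and we arrange the coordinates as the leaves of a binary forest. Handling each level by its own $O(k)$ rows would lose a factor of $\log n$. Instead, all levels share the same rows, with weights that decay geometrically with depth. This device is familiar from Assouad's embedding [1]. We compress the weighted data by a Gaussian matrix that needs to work only for tree-shaped supports, as in model-based compressive sensing [2]. Indyk and Price [13] combined these two ingredients to recover non-negative signals under earth mover distance.

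A direct use of these ingredients still costs $k\log n$ rows, because the paths leading to $S$ contain that many nodes. However, only $O(k)$ of these nodes have more than $\mathrm{polylog}(n)$ elements of $S$ below them. We call them *heavy*. Below the heavy nodes, the construction for small sparsity applies. We attach it to *windows* of geometrically increasing lengths, and handle a node at distance $\delta$ from the heavy part by a window of length about $\delta$. As a result, each path to $S$ contributes only a constant number of non-heavy windows of each length. All remaining windows act as noise. The main step is to choose a weighted norm in which this noise can be absorbed.

### 1.5 Outline

Section 2 contains the definitions and two basic lemmas. Sections 3 and 4 treat small and large sparsity, respectively. Section 5 makes the distortion polynomial and proves Theorem 1.1. Sections 6 and 7 derive the applications. One probabilistic lemma is proved in Appendix A.

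## 2 Preliminaries

### 2.1 Streaming Model

A deterministic linear sketch is given by a fixed integer matrix $A$, and it maintains $Af$. As is customary for such sketches (see, e.g., [17]), the matrix is part of the description of the algorithm, and the space bound counts the stored counters. Intermediate values of $f$ may be arbitrary.

Logarithms are to base 2, and $\|\cdot\|$ is the $\ell_1$ norm. We write $z_Q$ for the restriction of $z$ to a set $Q$ of coordinates, and $Q^c$ for the complement of $Q$.

### 2.2 Certifiers and Filters

A real matrix $\Phi$ is *normalized* if all its columns have norm at most 1. In that case $\|\Phi z\|\le\|z\|$ for all $z$. Stacking $t$ normalized matrices and dividing by $t$ gives a normalized matrix.

**Definition 2.1.** A normalized matrix $\Phi$ with $N$ columns is an *$(\ell,R)$-certifier over $[N]$* if $\|z\|\le R\|\Phi z\|$ for every $z$ with at most $\ell$ negative coordinates. We call $R$ its *distortion*.

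**Definition 2.2.** Let $1\le\ell\le N$ and $R\ge1$. A normalized matrix $\Psi$ with $N$ columns is an *$(\ell,R)$-filter over $[N]$* if the following holds. For every $S\subseteq[N]$ of size $\ell$, there is a set $Z\supseteq S$ of size at most $2\ell$ such that $\|z_{Z^c}\|\le R\|\Psi z\|$ for every $z$ that is non-negative outside $S$.

### 2.3 Mixing Matrices

The next lemma compresses vectors whose important coordinates come from a known family of sets. It is essential that the noise term $\|w_{Q^c}\|$ is not multiplied by a power of $K$.

**Lemma 2.1.** *Let $N,K\ge1$ be integers, and let $b\ge1$. Let $\mathcal Q$ be a family of at most $2^{bK}$ subsets of $[N]$, each of size at most $K$. There is a normalized $4K\times N$ matrix $\Gamma$ such that, for all $Q\in\mathcal Q$ and $w\in\mathbb R^N$,*
$$\|w_Q\|\le 2^{15b}\log(2N)\,\bigl(K\|\Gamma w\|+\|w_{Q^c}\|\bigr).$$

The proof is in Appendix A. A first consequence is that filters can be turned into certifiers.

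**Lemma 2.2.** *Let $N\ge2$. If there is an $(\ell,R)$-filter over $[N]$ with $r$ rows, then there is an $(\ell,RN^{O(1)})$-certifier over $[N]$ with $r+8\ell$ rows.*

*Proof.* Let $\Psi$ be the filter. Apply Lemma 2.1 to the family of all sets of size at most $K=2\ell$, with $b=\log(2N)$. Let $\Gamma$ be the resulting matrix, and put $\Lambda=(2N)^{15}\log(2N)$.

Suppose that $z$ has at most $\ell$ negative coordinates. Extend them to a set $S$ of size $\ell$, and let $Z$ be the set given by the filter. Then
$$\|z\|\le 2\ell\Lambda\|\Gamma z\|+(\Lambda+1)\|z_{Z^c}\|\le 2\ell\Lambda R\,(\|\Gamma z\|+\|\Psi z\|).$$
It remains to stack $\Gamma$ and $\Psi$ and divide by 2. ∎

## 3 Certifiers for Small Sparsity

### 3.1 General Outline

Fix $N\ge2$ and $1\le\ell\le N$, and set
$$m=\bigl\lceil\sqrt{\log(\ell+1)}\,\bigr\rceil,\qquad D=\bigl\lceil(\ell+1)^{1/m}\bigr\rceil.$$
Then $D^m>\ell$, $D\le2^m$, and $(2D)^m\le4^m(\ell+1)$.

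Let $\mathbb T$ be the complex unit circle. We assign a point $\zeta_x\in\mathbb T^m$ to every $x\in[N]$. Column $x$ of our matrix lists the real and imaginary parts of the monomials $\zeta_x^\alpha$, for all $\alpha\in\{-(D-1),\dots,D-1\}^m$. The number of rows is
$$r=2(2D-1)^m\le4^{m+1}\ell.$$
Let $\Psi$ be this matrix divided by $r$, so that $\Psi$ is normalized. We show that $\Psi$ is a filter for a suitable choice of the points.

### 3.2 Analysis of the Filter

We need a standard estimate on the small values of polynomials, and we include its proof.

**Lemma 3.1.** *Let $p$ be a complex polynomial in $m$ variables, of degree less than $D$ in each. Suppose that $p$ has a coefficient of modulus at least $\mu>0$. If $\zeta$ is uniform in $\mathbb T^m$ and $0<\tau\le1/2$, then*
$$\Pr\bigl[\,|p(\zeta)|<\mu(\tau/2)^{mD}\bigr]\le2mD\tau.$$

*Proof.* First let $m=1$, and write $p(\zeta)=c\prod_{j=1}^q(\zeta-\xi_j)$ with $q<D$. Expanding the product gives $\mu\le2^q|c|\prod_j\max\{1,|\xi_j|\}$.

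For each $j$, the inequality $|\zeta-\xi_j|\ge\tau\max\{1,|\xi_j|\}$ fails with probability at most $2\tau$. Indeed, it never fails if $|\xi_j|\ge2$. Otherwise, it fails only on a subset of $\mathbb T$ of diameter at most $4\tau$, and such a set lies in an arc of length at most $4\pi\tau$. If the inequality holds for all $j$, then $|p(\zeta)|\ge\mu(\tau/2)^q\ge\mu(\tau/2)^D$.

For $m>1$, regard $p$ as a polynomial in the last variable. One of its coefficients is a polynomial in $m-1$ variables that has a coefficient of modulus at least $\mu$. Apply induction to this polynomial, and then apply the case $m=1$ to the last variable. ∎

**Lemma 3.2.** *The points $\zeta_x$ can be chosen so that $\Psi$ is an $(\ell,R)$-filter with $\log R\le2^{O(m)}\log N$.*

*Proof.* Choose the points independently and uniformly. Fix a set $S$ of size $\ell$. Since $D^m>\ell$, there is a nonzero polynomial $p_S$, of degree less than $D$ in each variable, that vanishes at $\zeta_x$ for all $x\in S$. Choose it as a measurable function of these $\ell$ points, and scale its coefficient vector to have Euclidean norm 1. It then has a coefficient of modulus at least $D^{-m/2}$. Put
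$$\tau=\frac1{2mDN^3},\qquad\varepsilon=D^{-m/2}(\tau/2)^{mD},\qquad Z=\{x:|p_S(\zeta_x)|<\varepsilon\}\supseteq S.$$

Condition on the points of $S$. By Lemma 3.1, the other coordinates belong to $Z$ independently, each with probability at most $N^{-3}$. Hence $|Z\setminus S|\ge\ell$ with probability at most $N^{-2\ell}$. There are at most $N^\ell$ sets $S$, so some choice of the points gives $|Z|\le2\ell$ for all of them.

On $\mathbb T^m$ we can write $|p_S(\zeta)|^2=\sum_\alpha c_\alpha\zeta^\alpha$, where $\alpha$ ranges over the exponents used in $\Psi$. The Cauchy–Schwarz inequality gives $|c_\alpha|\le1$. If $z$ is non-negative outside $S$, then
$$\varepsilon^2\|z_{Z^c}\|\le\sum_xz_x|p_S(\zeta_x)|^2\le\sum_\alpha\Bigl|\sum_xz_x\zeta_x^\alpha\Bigr|\le r\|\Psi z\|.$$
Thus we can take $R=r/\varepsilon^2$. Finally, $\log R=O(m^2+mD\log(mDN))\le2^{O(m)}\log N$. ∎

We combine Lemmas 3.2 and 2.2, and use the identity matrix when $\ell>N$. This gives the first construction.

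**Theorem 3.1.** *There is a non-decreasing function $\gamma(\ell)=2^{O(\sqrt{\log(\ell+1)})}$, with positive integer values, such that for all $\ell\ge1$ and $N\ge2$ there is an $(\ell,N^{\gamma(\ell)})$-certifier over $[N]$ with at most $\gamma(\ell)\ell$ rows.*

## 4 Construction of Certifiers for Large Sparsity

### 4.1 Overview

Let $k,h,a$ be positive integers such that $N=k2^h$ satisfies $\log N\le2^a$. In particular, $h\le2^a$. Set
$$H=a+h,\qquad L=2^{6a},\qquad\gamma=\gamma(L)=2^{O(\sqrt a)},\qquad K=64\gamma k.$$
The construction also uses a weight parameter $0<\rho\le1/4$, which is fixed in Section 4.5.

Consider a forest of $k$ rooted trees. Each tree starts with a path whose nodes have depths $0,1,\dots,a$. The last node of this path is the top of a complete binary tree of height $h$. There are $N$ leaves, all of depth $H$, and we identify them with $[N]$. We denote the depth of a node $u$ by $|u|$. For $z\in\mathbb R^N$, let $z(u)$ be the sum of $z_x$ over the leaves $x$ in the subtree of $u$.

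The *scales* are the numbers $g=a,2a,4a,\dots$ that do not exceed $\max\{a,h\}$. There are at most $a+1$ of them. A *$g$-anchor* is a node whose depth is divisible by $g$. The *window* of a $g$-anchor $v$ is the set of its descendants of depth $\min\{|v|+6g,H\}$. Let $z^{g,v}$ be the vector of the values $z(u)$ over the nodes $u$ of this window, padded with zeros to length $2^{6g}$.

The certifier has one block of rows for every scale $g$ and every *grade* $i\in\{0,\dots,6a\}$. The number of blocks is $J\le(a+1)(6a+1)$.

### 4.2 The Blocks

Fix $g$ and $i$. By Theorem 3.1, there is a $(2^i,2^{6g\gamma})$-certifier $\Phi_{g,i}$ over $[2^{6g}]$. After adding zero rows, we may assume that it has exactly $\gamma2^i$ rows. Define the concatenated vector
$$w^{g,i}(z)=\bigl(\rho^{|v|}\,\Phi_{g,i}\,z^{g,v}\bigr)_{v\text{ a }g\text{-anchor}}.$$
It depends linearly on $z$, and each anchor owns $\gamma2^i$ of its coordinates. Its length $N'$ is at most $(a+2)N\gamma L$, so $\log(2N')\le2^{O(a)}$.

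A *$g$-skeleton* is a set of at most $20k$ $g$-anchors that contains all $k$ roots and, together with each non-root anchor, its ancestor $g$ levels higher. Let $\mathcal Q_{g,i}$ consist of the sets of coordinates owned by $Q$, where $Q$ ranges over all subsets of $g$-skeletons with $|Q|\gamma2^i\le K$.

**Lemma 4.1.** $|\mathcal Q_{g,i}|\le2^{2gK}$.

*Proof.* Traverse a skeleton in breadth-first order. For each anchor, write one bit that tells whether it belongs to $Q$. Then list its children in the skeleton, each as a 1 followed by a $g$-bit label, and end the list with a 0. This string determines $Q$, even after it is padded to length $20k(g+3)$. That length is at most $2gK$. ∎

Apply Lemma 2.1 to $\mathcal Q_{g,i}$ with $b=2g$. Since $a\le g$, we obtain a normalized matrix $\Gamma_{g,i}$ with $4K$ rows such that
$$\|w_Q\|\le2^{c_1g}\bigl(K\|\Gamma_{g,i}w\|+\|w_{Q^c}\|\bigr)\qquad\text{for all }Q\in\mathcal Q_{g,i}\text{ and all }w.\tag{1}$$
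Here $c_1$ is an absolute constant.

Block $(g,i)$ is the linear map $z\mapsto\Gamma_{g,i}w^{g,i}(z)$. Each of its columns has norm at most $\sum_{j\ge0}\rho^j\le2$. Let $\Phi$ be the stack of all blocks, divided by $2J$. Then $\Phi$ is normalized and has $4JK$ rows.

### 4.3 Heavy Nodes and Weights

We now fix a vector $z$ with at most $k$ negative coordinates. Let $S$ consist of these coordinates together with one leaf from each tree, so that $|S|\le2k$.

A node is *active* if its subtree contains a leaf of $S$. It is *heavy* if its depth is at most $a$, or if its subtree contains more than $L$ leaves of $S$. Heavy nodes are active, and the parent of a heavy node is heavy. Note that $z$ is non-negative below every inactive node.

Let $\delta(u)$ be the distance from $u$ to its nearest heavy ancestor, with $\delta(u)=0$ if $u$ is heavy. If $|u|\ge a$, then $\delta(u)\le|u|-a\le h$. Define
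$$\omega(u)=\rho^{|u|-\delta(u)/2},\qquad E=\sum_{|u|\ge a}\omega(u)\,|z(u)|.$$
We have $\omega(u)\ge\rho^{|u|}$. Also, the weight of a child is at most $\sqrt\rho\le1/2$ times the weight of its parent. Our goal is to bound $E$ in terms of $\|\Phi z\|$.

For a $g$-anchor $v$, let $\beta_g(v)$ be the number of active nodes in its window. The vector $z^{g,v}$ has at most $\beta_g(v)$ negative coordinates, and $\beta_g(v)\ge1$ if $v$ is active. Let
$$P_g=\{v:\ v\text{ is an active }g\text{-anchor and }\delta(v)\le8g\}.$$

**Lemma 4.2.** *The set $P_g$ is a $g$-skeleton, and $\sum_{v\in P_g}\beta_g(v)\le32k$.*

*Proof.* All roots belong to $P_g$. Passing to an ancestor preserves activity and does not increase $\delta$, so $P_g$ has the required closure property. We count its elements in three groups.

- Since $g\ge a$, there are at most $2k$ anchors of depth at most $a$.
- Each of the $h$ larger depths contains at most $2k/L$ heavy nodes. As $h\le L$, there are at most $2k$ such nodes in total.
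- A non-heavy element of $P_g$ lies on the path from a root to a leaf of $S$, among the $8g$ nodes that follow the last heavy node. Each such path contains at most 8 of these anchors, which gives at most $16k$ in total.

Hence $|P_g|\le20k$.

Let $n_j$ be the number of active nodes of depth $\min\{j,H\}$. This sequence is non-decreasing and bounded by $2k$. The sum of $\beta_g(v)-1$ over the active anchors of depth $j$ equals $n_{j+6g}-n_j$. When we sum over the multiples $j$ of $g$, these differences form six telescoping sums, whose total is at most $12k$. Therefore $\sum_{v\in P_g}\beta_g(v)\le20k+12k$. ∎

The anchors outside $P_g$ are the noise at scale $g$. The next lemma charges this noise to $E$.

**Lemma 4.3.** *Summing over the $g$-anchors outside $P_g$, we have $\sum_v\rho^{|v|}\|z^{g,v}\|\le8E$.*

*Proof.* If $v$ is inactive, then $|v|>a$ and $\|z^{g,v}\|=z(v)$. Since $\rho^{|v|}\le\omega(v)$, the inactive anchors contribute at most $E$.

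If $v$ is active and lies outside $P_g$, then $\delta(v)>8g$. Let $u$ be a node of its window, at distance $j\le6g$ from $v$. Then $|u|>a$ and $\delta(u)=\delta(v)+j\ge2j$. Hence
$$\omega(u)=\rho^{|v|+j-\delta(u)/2}\ge\rho^{|v|}.$$
A node belongs to the windows of at most seven $g$-anchors. The active anchors therefore contribute at most $7E$. ∎

### 4.4 Analysis of the Scales

Define
$$X_g=\sum_{v\in P_g,\ \beta_g(v)\le L}\rho^{|v|}\|z^{g,v}\|,\qquad Y=2JK\|\Phi z\|+8E.$$
We first show that the blocks of scale $g$ control $X_g$, with a loss that does not depend on $\rho$.

**Lemma 4.4.** *There is an absolute constant $c_2$ such that $X_g\le2^{c_2\gamma ag}\,Y$ for every scale $g$.*

*Proof.* For $-1\le i\le6a$, let $X^{(i)}$ be the sum of $\rho^{|v|}\|z^{g,v}\|$ over the anchors $v\in P_g$ with $\beta_g(v)\le2^i$. Then $X^{(-1)}=0$ and $X^{(6a)}=X_g$.

Fix $i\ge0$, and write $w=w^{g,i}(z)$. Consider the anchors $v\in P_g$ with $\beta_g(v)>2^{i-1}$. By Lemma 4.2, there are at most $64k/2^i$ of them, and they lie in a skeleton. The set $Q$ of their coordinates thus has size at most $K$ and belongs to $\mathcal Q_{g,i}$.

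The certifier $\Phi_{g,i}$ applies to every anchor with $\beta_g(v)\le2^i$. Consequently,
$$X^{(i)}-X^{(i-1)}\le2^{6g\gamma}\|w_Q\|.$$
A coordinate outside $Q$ is owned either by an anchor outside $P_g$, or by an anchor of $P_g$ with $\beta_g(v)\le2^{i-1}$. Since $\Phi_{g,i}$ is normalized, Lemma 4.3 gives
$$\|w_{Q^c}\|\le X^{(i-1)}+8E.$$
Also, $\|\Gamma_{g,i}w\|\le2J\|\Phi z\|$. Substituting these bounds into (1), we get
$$X^{(i)}+Y\le\bigl(1+2^{(6\gamma+c_1)g}\bigr)\bigl(X^{(i-1)}+Y\bigr).$$
The lemma follows by applying this inequality for $i=0,\dots,6a$. ∎

Conversely, the quantities $X_g$ control $E$, with a gain of $\rho^g$.

**Lemma 4.5.** *Summing over all scales, we have $E\le12\sum_g g\rho^gX_g$.*

*Proof.* Call a node $u$ *exposed* if $|u|\ge a$ and its parent is active. Every other node of depth at least $a$ lies below its highest inactive ancestor $u'$, and $u'$ is exposed. The descendants of $u'$ at distance $j$ have non-negative values that sum to $z(u')$, and their weights are at most $2^{-j}\omega(u')$. Hence
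$$E\le2\sum_{u\text{ exposed}}\omega(u)|z(u)|.\tag{2}$$

We assign a scale and an anchor to each exposed node $u$. Write $\delta=\delta(u)$. Let $g$ be the largest scale with $4g\le\delta$, or let $g=a$ if there is no such scale. In all cases $\delta<8g$. (If $g$ is the largest of all scales, this follows from $\delta\le h<2g$.)

Moreover, $|u|\ge\delta/2+g$. This follows from $|u|\ge\delta$ when $4g\le\delta$, and from $|u|\ge\delta+a$ when $g=a$. We may therefore let $v$ be the deepest $g$-anchor above $u$ whose distance $j$ from $u$ is at least $\delta/2+g$. Then
$$\delta/2+g\le j<\delta/2+2g<6g.$$

The node $v$ is a proper ancestor of $u$, so it is active and $\delta(v)\le\delta<8g$. Thus $v\in P_g$.

We claim that $\beta_g(v)\le L$. If $g=a$, then the whole window has at most $2^{6a}=L$ nodes. Otherwise $4g\le\delta$, so $j<\delta$ and $v$ is not heavy. Its subtree then contains at most $L$ leaves of $S$, and the claim follows.

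The choice of $j$ also gives $\omega(u)=\rho^{|v|+j-\delta/2}\le\rho^{|v|+g}$.

Now fix $g$, $v$ and $j$. The descendants of $v$ at distance $j$ lie on or above its window. By the triangle inequality, the sum of $|z(u)|$ over them is at most $\|z^{g,v}\|$. There are fewer than $6g$ possible values of $j$. Hence the sum in (2) is at most $\sum_g6g\rho^gX_g$. ∎

### 4.5 Putting Everything Together

Set $\sigma=\lceil c_2\gamma a\rceil+10$ and $\rho=2^{-\sigma}$. By Lemmas 4.4 and 4.5,
$$E\le12Y\sum_{g\ge1}g\,2^{-10g}\le\frac Y{80}=\frac{JK}{40}\|\Phi z\|+\frac E{10}.$$
It follows that $E\le JK\|\Phi z\|$. Every leaf has weight at least $\rho^H$, and so
$$\|z\|\le2^{\sigma H}E\le64J\gamma k\cdot2^{\sigma H}\|\Phi z\|.$$
The matrix $\Phi$ has $256J\gamma k$ rows. Taking $\kappa=\sigma+256(a+1)(6a+1)\gamma$, we arrive at the second construction.

**Theorem 4.1.** *For every integer $a\ge1$, there is a positive integer $\kappa=\kappa(a)=2^{O(\sqrt a)}$ with the following property. If $k,h\ge1$ and $\log(k2^h)\le2^a$, then there is a $(k,\,k2^{\kappa(h+a)})$-certifier over $[k2^h]$ with at most $\kappa k$ rows.*

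## 5 Reducing the Distortion to a Polynomial

Applied directly to $n$ coordinates, Theorems 3.1 and 4.1 give slightly superpolynomial distortion. We correct this by hashing the coordinates into several smaller universes.

**Lemma 5.1.** *Let $n\ge2$, $1\le k\le n$ and $h\ge1$, and put $t=\lceil3\log n/h\rceil$. If there is a $(k,R)$-certifier over $[k2^h]$ with $r$ rows, then there is a $(k,Rn^{O(1)})$-certifier over $[n]$ with $tr+8k$ rows.*

*Proof.* Let $\Phi$ be the given certifier. Choose independent, uniformly random functions $\pi_1,\dots,\pi_t:[n]\to[k2^h]$. For a set $S$ of size $k$, let
$$Z=\{x:\ \pi_j(x)\in\pi_j(S)\text{ for all }j\}\supseteq S.$$
Given the values of the functions on $S$, the other coordinates belong to $Z$ independently, each with probability at most $2^{-ht}\le n^{-3}$. The union bound from Lemma 3.2 shows that some choice of the functions gives $|Z|\le2k$ for all $S$.

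Define $z^j\in\mathbb R^{k2^h}$ by $z^j_y=\sum_{x:\pi_j(x)=y}z_x$. Let $\Psi z$ be the stack of the vectors $\Phi z^j$, divided by $t$. The matrix $\Psi$ is normalized.

Suppose that $z$ is non-negative outside $S$. Then each $z^j$ has at most $k$ negative coordinates. Every $x\notin Z$ is mapped by some $\pi_j$ to a bucket that contains no element of $S$, and no cancellation occurs in such a bucket. Therefore
$$\|z_{Z^c}\|\le\sum_j\|z^j\|\le R\sum_j\|\Phi z^j\|=tR\|\Psi z\|.$$
Thus $\Psi$ is a $(k,tR)$-filter, and Lemma 2.2 completes the proof. ∎

**Proof of Theorem 1.1.** We first obtain a $(k,n^{O(1)})$-certifier over $[n]$ with at most $\lambda k$ rows. In both cases below we use the bound $2^{O(\sqrt{\log\log n})}\cdot\log\log n=O(\log n)$.

Suppose that $k\le\log n$. Let $\gamma=\gamma(k)$ and $h=\lceil(\log n)/\gamma\rceil$. Theorem 3.1 gives a certifier over $[k2^h]$ with distortion
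$$(k2^h)^\gamma\le n(2k)^\gamma=n^{O(1)}.$$
Lemma 5.1 applies with $t\le3\gamma$, and yields at most $(3\gamma^2+8)k$ rows.

Suppose that $k>\log n$. Let $a=\lceil\log\log(2n^2)\rceil$, $\kappa=\kappa(a)$ and $h=\lceil(\log n)/\kappa\rceil$. Then $k2^h\le2n^2$, so Theorem 4.1 applies. It gives distortion
$$k2^{\kappa(h+a)}\le kn\,2^{\kappa(a+1)}=n^{O(1)}.$$
Lemma 5.1 applies with $t\le3\kappa$, and yields at most $(3\kappa^2+8)k$ rows.

In either case, let $\Phi$ be the resulting certifier, with $r\le\lambda k$ rows and distortion $R=n^{O(1)}$. Obtain $A$ by rounding each entry of $2rR\Phi$ to a nearest integer. The entries of $A$ have absolute value $n^{O(1)}$, and each column of the rounding error has norm at most $r/2$. If $z$ has at most $k$ negative coordinates, then
$$\|Az\|\ge2rR\|\Phi z\|-\tfrac r2\|z\|\ge\tfrac{3r}2\|z\|\ge\|z\|.\qquad∎$$

## 6 Deterministic $k$-Set Structures

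Let $A$ be the matrix of Theorem 1.1, and let $B=n^{O(1)}$ bound the absolute values of its entries. The structure maintains $Af$ modulo $2nMB+1$. An update to coordinate $x$ adds the appropriate multiple of column $x$. At query time, every entry of $Af$ lies in $[-nMB,nMB]$, so the residues determine $Af$ exactly.

To answer a query, we use linear programming to find a real vector $y\ge0$ with $Ay=Af$. Such a vector exists, since $f$ is one. We return $y$ if it is $k$-sparse, and *nil* otherwise.

If $f$ is $k$-sparse, then $y-f$ is a kernel vector with at most $k$ negative coordinates, and hence $y=f$. Likewise, if $y$ is $k$-sparse, then $f-y$ is such a vector, and again $y=f$. The answer is therefore always correct.

The linear program uses polynomial working memory. Alternatively, one can enumerate the $k$-sparse vectors $y\in\{0,\dots,M\}^n$ and test whether $Ay=Af$. This is slower, but stays within the space bound of the sketch. We have proved the following.

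**Theorem 6.1.** *For all $n\ge4$, $1\le k\le n$ and $M\ge1$, there is a deterministic $k$-set structure for strict turnstile streams that stores $O(\lambda k\log(nM))$ bits. Given its matrix, it answers queries in time polynomial in $n$ and $\log M$.*

If $k\le n^{0.99}$ or $M\ge n^{0.01}$, this is within a factor of $O(\lambda)$ of the lower bound $k\log(nM/k)$.

## 7 Neighborly Lattice Polytopes

Let $P$ be the convex hull of the columns of $A$. Fix a nonempty set $S$ of at most $k$ columns, and let $F$ be the smallest face of $P$ that contains their average.

This average lies in the relative interior of $F$. It is thus a convex combination of all the columns lying in $F$, with strictly positive weights. Subtracting the uniform weights on $S$ from these weights gives a kernel vector with at most $k$ negative coordinates. By Theorem 1.1, this vector is zero. Hence the columns lying in $F$ are exactly those of $S$. In particular, the case $|S|=1$ shows that the columns are $n$ distinct vertices.

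**Theorem 7.1.** *For all $n\ge4$ and $1\le k\le n$, there is a $k$-neighborly polytope with $n$ vertices in $\mathbb Z^d$, where $d\le\lambda k$ and all coordinates have absolute value $n^{O(1)}$.*

## Appendix A Mixing Matrices

We prove Lemma 2.1 by a net argument, followed by the sorting argument of Candès, Romberg and Tao [3]. We use two standard facts about Gaussian variables.

- A $d\times p$ matrix with independent standard Gaussian entries has Euclidean operator norm greater than $\sqrt d+\sqrt p+t$ with probability at most $e^{-t^2/2}$ [4].
- A standard Gaussian vector in $\mathbb R^d$ has Euclidean norm at most $\varepsilon\sqrt d$ with probability at most $(\varepsilon\sqrt e)^d$, for $0<\varepsilon<1$. This is the Chernoff bound for the $\chi^2$ distribution.

Put $\nu=\log(2N)$, $s=\lfloor K/\nu\rfloor$ and $\varepsilon=2^{-10b}$. Let $\mathcal U$ be the family of sets $Q\cup T$ with $Q\in\mathcal Q$ and $|T|\le s$. Its members have size at most $2K$, and
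$$|\mathcal U|\le2^{bK}(N+1)^s\le2^{2bK}.$$
For each $U\in\mathcal U$, fix a net of the Euclidean unit sphere of $\mathbb R^U$, of mesh $\varepsilon/(8\sqrt b)$ and size at most $(24\sqrt b/\varepsilon)^{2K}$.

Let $G$ be a $4K\times N$ standard Gaussian matrix, and let $G_T$ denote its submatrix with columns in $T$. Each of the following three events fails with probability less than $1/4$.

1. $\|G_T\|_{\mathrm{op}}\le6\sqrt{K+\nu}$ for all $T$ with $|T|\le s+1$. There are at most $2^{K+\nu}$ such sets, and we use $t=3\sqrt{K+\nu}$.
2. $\|G_U\|_{\mathrm{op}}\le8\sqrt{bK}$ for all $U\in\mathcal U$. Here we use $t=4\sqrt{bK}$.
3. $\|Gv\|_2\ge2\varepsilon\sqrt K$ for every point $v$ of every net. The failure probability is at most
$$2^{2bK}(24\sqrt b/\varepsilon)^{2K}(\varepsilon\sqrt e)^{4K}=\bigl(576e^2b\,2^{-18b}\bigr)^K<1/4.$$

Fix a matrix $G$ for which all three events hold. Events 2 and 3 imply that $\|Gv\|_2\ge\varepsilon\sqrt K\,\|v\|_2$ for every vector $v$ supported on a member of $\mathcal U$.

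Given $Q\in\mathcal Q$ and $w$, write $\mu=\|w_{Q^c}\|$. Sort the coordinates outside $Q$ by decreasing absolute value. Add the first $s$ of them (or all of them, if there are fewer) to $Q$, obtaining a set $U\in\mathcal U$. Divide the rest into consecutive groups $T_1,T_2,\dots$ of size $s+1$, where the last group may be smaller.

Every entry in $T_1$ has absolute value at most $\mu/(s+1)$. Every entry in $T_{j+1}$ has absolute value at most $\|w_{T_j}\|/(s+1)$. Since $s+1>K/\nu$,
$$\sum_j\|w_{T_j}\|_2\le\frac{2\mu}{\sqrt{s+1}}\le2\mu\sqrt{\nu/K}.$$
By event 1 and the inequality $K+\nu\le2K\nu$,
$$\varepsilon\|w_Q\|\le\varepsilon\sqrt K\,\|w_U\|_2\le\|Gw\|_2+12\mu\sqrt{(K+\nu)\nu/K}\le\|Gw\|+17\nu\mu.$$

Event 1 also bounds the $\ell_1$ norm of each column of $G$ by $12\sqrt{K(K+\nu)}\le17K\nu$. Hence $\Gamma=G/(17K\nu)$ is normalized, and
$$\|w_Q\|\le17\nu\,2^{10b}\bigl(K\|\Gamma w\|+\mu\bigr)\le2^{15b}\nu\,\bigl(K\|\Gamma w\|+\mu\bigr).\qquad∎$$
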